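\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,url}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}

\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\PG}{PG}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\F}{{\mathbb F}}

\begin{document}
\title{Matroids without a Canonical Adjoint}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Freij-Hollanti, Jurrius and Kuznetsova conjectured that, whenever a matroid
$M$ has an adjoint, the combinatorial derived matroid of $M^*$ is its unique
maximal adjoint in the weak order. We disprove this conjecture and show that
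no other construction can replace theirs: in each rank $r\geq 4$ there is a
representable matroid none of whose adjoints is invariant under its
automorphisms. We also show that a matroid of rank four can have exponentially
many maximal adjoints, and that it is NP-complete to decide whether it has an
adjoint at all.
\end{abstract}

\section{Introduction}

\subsection{Adjoints and the weak order}

Let $M$ be a matroid of rank $r$ and let $\cH(M)$ be its set of hyperplanes.
For a flat $F$ of $M$, put $\cH[F]=\{H\in\cH(M):F\subseteq H\}$. An
{\em adjoint} of $M$ is a matroid of rank $r$ on $\cH(M)$ in which $\cH[F]$ is
a flat for every flat $F$ of $M$. This is the notion studied by
Cheung~\cite{Che}, with each point of the adjoint named by the corresponding
hyperplane. When $M$ is represented over a field, the normal vectors of its
hyperplanes represent an adjoint, and we call adjoints of this kind
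{\em linear}. Some matroids, such as the V\'amos matroid, have no
adjoint~\cite{Che}, and others have several. We compare them using the
{\em weak order}, in which $A\preceq A'$ if all dependent sets of $A'$ are
dependent in $A$. Our concern is whether a matroid which has adjoints must have
a preferred one.

It will be convenient to work in a larger poset. A {\em modular triple} of $M$
is a set of three hyperplanes which contain a common flat of rank $r-2$. A
{\em pre-adjoint} of $M$ is a simple matroid on $\cH(M)$ in which every modular
triple is a circuit. The next lemma is close to Crapo's theorem on linear
subclasses~\cite{Cra} and to the characterisations of adjoints
in~\cite{BC,FTW,Raz}. We include a short proof.

\begin{lemma}\label{lem:pre}
Let $M$ be a matroid of rank $r$. Every pre-adjoint of $M$ has rank at most
$r$, and the adjoints of $M$ are precisely the pre-adjoints of rank $r$.
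\end{lemma}
\begin{proof}
Let $A$ be an adjoint. A maximal chain of flats of $M$ gives a chain of $r+1$
distinct flats of $A$, so
\begin{equation}\label{eq:rank}
r_A(\cH[F])=r-r_M(F)\qquad\text{for every flat $F$ of $M$.}
\end{equation}
Applying this to the flats of rank $r$, $r-1$ and $r-2$ shows that $A$ is a
pre-adjoint.

Now let $D$ be a pre-adjoint. Suppose that $F'\subset F$ are flats of $M$ with
$r_M(F)=r_M(F')+1$, and that $H\in\cH[F']\setminus\cH[F]$. We claim that
\begin{equation}\label{eq:span}
\cH[F']\subseteq\cl_D(\cH[F]+H).
\end{equation}
The members of $\cH[F']\setminus\cH[F]$ are the hyperplanes
$H_B=\cl_M(F'\cup B)$, where $B$ is a base of $M/F$. If two such bases $B,B'$
differ by a single exchange, then either $H_B=H_{B'}$, or these two hyperplanes
form a modular triple with $\cl_M(F\cup(B\cap B'))\in\cH[F]$. In both cases
$H_{B'}\in\cl_D(\cH[F]+H_B)$. Since any two bases are joined by a sequence of
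single exchanges, (\ref{eq:span}) follows.

Applying (\ref{eq:span}) along a maximal chain of flats gives
$r_D(\cH[F])\leq r-r_M(F)$ for all flats $F$. In particular, $D$ has rank at
most $r$. Suppose that some $\cH[F]$ is not a flat of $D$. Choose
$H\in\cl_D(\cH[F])\setminus\cH[F]$ and $e\in F\setminus H$. Then
$H\in\cl_D(\cH[\cl_M(e)])$, and (\ref{eq:span}), applied to the flats
$\cl_M(\emptyset)\subset\cl_M(e)$, shows that $\cH[\cl_M(e)]$ spans $D$. Hence
$D$ has rank at most $r-1$.
\end{proof}

\subsection{Derived matroids}

Rota asked for a description of the dependencies among the circuits of a
matroid. Longyear~\cite{Lon} gave one for binary matroids, and Oxley and
Wang~\cite{OW} gave one for matroids with a fixed representation. The
Oxley--Wang derived matroid is a linear adjoint of the dual matroid,
see~\cite{FTW}, and it may change with the representation.

Freij-Hollanti, Jurrius and Kuznetsova~\cite{FJK} proposed a definition which
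needs no representation. Let $N$ be a matroid with set of circuits $\cC$. For
$X\subseteq\cC$, let $\eta(X)$ be the nullity of the union of the circuits in
$X$, and put
\[
\cA_0=\{X\subseteq\cC:|X|>\eta(X)\}.
\]
Given $\cA_i$, let $\cA_{i+1}$ consist of the subsets of $\cC$ which contain
either a member of $\cA_i$, or a set $(X\cup Y)-C$ with $X,Y\in\cA_i$,
$X\cap Y\notin\cA_i$ and $C\in X\cap Y$. They proved that $\bigcup_i\cA_i$ is
the family of dependent sets of a matroid $\delta N$, the
{\em combinatorial derived matroid} of $N$.

The circuits of $M^*$ are the complements of the hyperplanes of $M$, so we may
regard $\delta M^*$ as a matroid on $\cH(M)$. Every modular triple belongs to
$\cA_0$. By induction, no $\cA_i$ contains a set of size less than three. Hence
$\delta M^*$ is a pre-adjoint of $M$. It is also {\em invariant}, meaning that
each automorphism of $M$ acts on $\cH(M)$ as an automorphism of $\delta M^*$.

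\begin{conjecture}[{\cite[Conjecture 8.7 of the arXiv version]{FJK}}]\label{con:FJK}
Suppose that $M$ has an adjoint. Then:\\
(a) $\delta M^*$ is an adjoint of $M$;\\
(b) $A\preceq\delta M^*$ for every adjoint $A$ of $M$.
\end{conjecture}

The conjecture was taken up by Fu, Tang and Wang~\cite{FTW}, and
Raz~\cite{Raz} proved (a) for matroids of rank three and for uniform matroids.
Shin~\cite{Shin} has recently studied another matroid on $\cH(M)$, and gives
examples in which $M$ has rank four and his matroid has rank three. We will
first see that Conjecture~\ref{con:FJK} fails for a graphic matroid with eight
elements.

\begin{theorem}\label{thm:K24}
Both parts of Conjecture~\ref{con:FJK} are false for the cycle matroid of
$K_{2,4}$.
\end{theorem}

This example depends on the order in which sets are added to the families
$\cA_i$, and one might hope to avoid it by changing the definition of $\delta$.
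Our main result shows that this is impossible.

\begin{theorem}\label{thm:main}
For each $r\geq4$ there is a simple matroid $M$ of rank $r$, representable over
every infinite field, such that all invariant pre-adjoints of $M$ have rank at
most $r-\lfloor r/4\rfloor$.
\end{theorem}

This matroid has an adjoint, since it is representable. But no construction
which commutes with isomorphisms can produce one. In particular, $M$ has no
unique maximal adjoint, $\delta M^*$ is not even isomorphic to an adjoint, and
no adjoint lies below $\delta M^*$. The condition $r\geq4$ is best possible.
When $r\leq 2$ there is only one adjoint. When $r=3$, the sets $\cH[F]$ with
$r_M(F)=1$ pairwise share at most one element, so the modular triples are the
non-spanning circuits of a matroid of rank three. This matroid is the unique
maximal adjoint.

The same construction gives two further results in rank four.

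\begin{theorem}\label{thm:many}
(a) For each $n\geq1$ there is a paving matroid of rank four with $O(n)$
elements which is representable over every infinite field and has at least
$3^n$ maximal adjoints.\\
(b) It is NP-complete to decide whether a matroid of rank four, given by its
list of bases, has an adjoint.
\end{theorem}

\subsection{Matroids with prescribed circuits}

By Lemma~\ref{lem:pre}, adjoints are matroids in which certain sets are
required to be circuits. Pap~\cite{Pap} and Jackson and Tanigawa~\cite{JT}
showed that a poset of matroids with prescribed circuits may have several
maximal elements. The difficulty for adjoints is that we cannot choose the
prescribed circuits freely. They must be the modular triples of a single
matroid $M$, and $M$ itself tends to record which of two competing sets of
hyperplanes is dependent. We will show that arbitrary conditions can be imposed
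in rank four without recording anything else.

Let $E$ be a finite set and let $\cD,\cI$ be families of subsets of $E$ of size
three or four, not both empty. A matroid on $E$ is {\em admissible} if it is
simple, it has rank at most four, the sets in $\cD$ are dependent, and the sets
in $\cI$ are independent.

\begin{theorem}\label{thm:encode}
Given $(E,\cD,\cI)$, we can construct in polynomial time a paving matroid $M$
of rank four with $O(|E|+|\cD|+|\cI|)$ elements, and an identification of $E$
with a subset of $\cH(M)$, such that the following hold.\\
(a) $A|E$ is admissible for every adjoint $A$ of $M$.\\
(b) If $N$ is admissible and representable over an infinite field $\F$, then
$M$ is representable over $\F$ and has a linear adjoint $A$ with $A|E=N$.\\
(c) Every permutation of $E$ which preserves $\cD$ and $\cI$ is induced by an
automorphism of $M$.
\end{theorem}

We prove Theorem~\ref{thm:K24} in Section~\ref{sec:K24} and
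Theorem~\ref{thm:encode} in Sections~\ref{sec:config} and~\ref{sec:encode}.
Theorems~\ref{thm:main} and~\ref{thm:many} are deduced in
Section~\ref{sec:colour}.

\medskip

Our terminology follows Oxley~\cite{Ox}. We write $r_M$ and $\cl_M$ for the
rank function and closure operator of $M$, and abbreviate $X\cup\{e\}$ and
$X\setminus\{e\}$ to $X+e$ and $X-e$. The projective space of $\F^4$ is denoted
by $\PG(3,\F)$. Two of its lines are {\em skew} if they are disjoint.

\section{A Graphic Counterexample}\label{sec:K24}

Let $M$ be the cycle matroid of $K_{2,4}$. Then $M$ has rank five, and $M^*$ is
the cycle matroid of the graph obtained by doubling each edge of a $4$-cycle.
The circuits of $M^*$ are the four parallel pairs $d_1,\dots,d_4$ and sixteen
$4$-cycles. We denote a $4$-cycle by the word in $\{0,1\}^4$ whose $i$th letter
tells us which edge of $d_i$ it uses. If a set of edges contains a $4$-cycle
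and exactly $j$ of the parallel pairs, then its nullity is $j+1$.

\begin{proof}[Proof of Theorem~\ref{thm:K24}]
Put $S=\{0000,1100,0011,1111\}$. We first show that $S\notin\cA_1$. Any two
members of $S$ have a union of nullity at least three, and any three have a
union of nullity five. Since members of $\cA_0$ have size at least three, it
follows that $S+C$ contains no member of $\cA_0$, for any circuit $C$. Hence
$S$ contains neither a member of $\cA_0$ nor a set $(X\cup Y)-C$ with
$X,Y\in\cA_0$.

The sets $X=\{0000,1100,d_1,d_2\}$ and $Y=\{0011,1111,d_1,d_2\}$ satisfy
$\eta(X)=\eta(Y)=3$. They belong to $\cA_0$, and their intersection does not.
Thus $(X\cup Y)-d_2=S+d_1$ belongs to $\cA_1$. By symmetry, $S+d_3\in\cA_1$.
These two sets intersect in $S\notin\cA_1$, so we may eliminate $1111$ to
obtain
\[
B=\{d_1,\,d_3,\,0000,\,1100,\,0011\}\in\cA_2.
\]
Hence $B$ is dependent in $\delta M^*$.

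On the other hand, each circuit in $B$, in the order displayed, has an edge
which lies in none of its predecessors. The complementary hyperplanes
$H_1,\dots,H_5$ therefore satisfy
$H_i\notin\cH[H_1\cap\dots\cap H_{i-1}]$ for $2\leq i\leq5$. Since these sets
are flats in every adjoint, $B$ is independent in every adjoint. As $M$ is
representable, it has an adjoint, and both parts of the conjecture fail.
\end{proof}

\section{Paving Matroids from Configurations}\label{sec:config}

A {\em configuration} $\cK=(P,\cL,m,G)$ consists of a finite set $P$ of
{\em points}, a family $\cL$ of subsets of $P$ called {\em lines}, a line
$m\in\cL$, and a set $G$ with $m\subsetneq G\subsetneq P$. We require that each
line has at least two points, that two lines share at most one point, and that
each line other than $m$ contains at most one point of $G$.

We associate a matroid $M(\cK)$ with $\cK$ as follows. Each of its elements has
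a {\em support}, which is a subset of $P$. There are three elements with
support $\{p\}$ for each point $p$, two elements with support $\ell$ for each
line $\ell\neq m$, one element $x_m$ with support $m$, and one element $x_G$
with support $G$. Let $H_p$ be the set of elements whose supports contain $p$.
Then $|H_p|\geq3$, and the conditions on $\cK$ give $|H_p\cap H_q|\leq2$ for
$p\neq q$. Hence the sets $H_p$, together with the triples which lie in none of
them, are the hyperplanes of a paving matroid $M(\cK)$ of rank four,
see~\cite[Section 2.1]{Ox}. Four elements are dependent in $M(\cK)$ exactly
when their supports have a common point. We identify $p$ with $H_p$, so that
$P\subseteq\cH(M(\cK))$.

\begin{lemma}\label{lem:restrict}
Let $A$ be an adjoint of $M(\cK)$. Then $A|P$ is simple, each line of $\cK$ is
a flat of rank two in $A|P$, and $G$ is a flat in $A|P$.
\end{lemma}
\begin{proof}
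The matroid $A$ is simple by Lemma~\ref{lem:pre}. Every set of at most two
elements is a flat of $M(\cK)$. Given a line $\ell$, let $F$ be the pair of
elements with support $\ell$ if $\ell\neq m$, and let $F=\{x_m,x_G\}$ if
$\ell=m$. Then $\cH[F]\cap P=\ell$, and $\cH[F]$ is a flat of rank two in $A$
by (\ref{eq:rank}). Similarly, $\cH[\{x_G\}]\cap P=G$.
\end{proof}

A {\em realisation} of $\cK$ over $\F$ is a map $\phi$ from $P$ to the points
of $\PG(3,\F)$ with the following properties, where $\langle X\rangle$ denotes
the span of $\phi(X)$.
\begin{itemize}
\item[(R1)] $\phi$ is injective, $\langle\ell\rangle$ is a line for each
$\ell\in\cL$, and $\langle G\rangle$ is a plane.
\item[(R2)] If $X\in\cL\cup\{G\}$ and $\phi(p)\in\langle X\rangle$, then
$p\in X$.
\item[(R3)] If $\ell,\ell'\in\cL$ are disjoint, then $\langle\ell\rangle$ and
$\langle\ell'\rangle$ are skew.
\end{itemize}
A realisation may have additional collinear triples or coplanar quadruples, and
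these may vary from one realisation to another. Our next lemma shows that
$M(\cK)$ does not detect them. We will use Rado's theorem~\cite{Rado} in the
following form: subspaces $W_1,\dots,W_k$ of a finite dimensional vector space
have linearly independent representatives if and only if
$\dim\sum_{i\in J}W_i\geq|J|$ for all $J\subseteq\{1,\dots,k\}$.

\begin{lemma}\label{lem:realise}
Suppose that $\phi$ is a realisation of $\cK$ over an infinite field $\F$. Then
$M(\cK)$ is representable over $\F$ and has a linear adjoint whose restriction
to $P$ is represented by $\phi$.
\end{lemma}
\begin{proof}
For each element $x$, let $U_x\subseteq\F^4$ be the subspace spanned by the
image of its support. We will represent $x$ by a linear form $f_x$ which
vanishes on $U_x$. Let $X$ be an independent set in $M(\cK)$. By Rado's
theorem, we can choose the forms $f_x$, $x\in X$, to be linearly independent
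provided that
\begin{equation}\label{eq:rado}
\dim\bigcap_{x\in J}U_x\leq4-|J|\qquad\text{for all non-empty }J\subseteq X.
\end{equation}
This holds when $|J|\leq2$, since $x_G$ is the only element with
$\dim U_x\geq3$, and $\dim U_{x_G}=3$.

Suppose that $|J|=3$ and the intersection has dimension at least two. Then no
support is a singleton. By (R2), distinct lines have distinct spans. Hence $J$
consists of $x_G$ and the two elements supported on some line $\ell\neq m$, and
$\langle\ell\rangle\subseteq\langle G\rangle$. This contradicts (R2), as $\ell$
has a point outside $G$.

Suppose that $|J|=4$ and the intersection contains a projective point $\xi$. If
some support is a singleton $\{p\}$, then $\xi=\phi(p)$. Otherwise two of the
supports are distinct lines, and (R3) implies that they share a point $p$ with
$\xi=\phi(p)$. In either case, (R1) and (R2) show that $p$ belongs to all four
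supports. This contradicts the independence of $X$, and proves (\ref{eq:rado}).

Thus each independent set $X$ imposes a non-empty Zariski open condition on the
choice of the forms. Since $\F$ is infinite, one choice satisfies all of these
conditions. The forms indexed by $H_p$ vanish on $\phi(p)$, so every dependent
set of $M(\cK)$ is linearly dependent. We have therefore represented $M(\cK)$,
and $\phi(p)$ is the normal vector of $H_p$.
\end{proof}

\section{Encoding Dependence and Independence}\label{sec:encode}

In this section we prove Theorem~\ref{thm:encode}. We may assume that all sets
in $\cI$ have size four. Indeed, for each triple $I\in\cI$ we can add a new
element $y_I$ to $E$ and replace $I$ by $I+y_I$. Admissible matroids for the
new data restrict to admissible matroids for the old, and the representations
in (b) and permutations in (c) extend to the new elements.

\subsection{The construction}

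We will build a configuration $\cK=(P,\cL,m,G)$ with $E\subseteq P$, and an
auxiliary family $\cT$ of triples of points. The triples in $\cT$ are not lines
of $\cK$. We force them to be collinear indirectly, using the device from the
spatial proof of Desargues' theorem of obtaining a line as the intersection of
two planes.

The configuration has two disjoint special lines $m$ and $m'$. To
{\em add a rung} means to add one new point to each of $m$ and $m'$, and a new
line through these two points. We call this line a {\em rung} and the two
points its {\em feet}. The line $m$ will consist only of feet. The line $m'$
will consist of feet and one further point $g$, and we put $G=m+g$. We now
carry out three steps.

\begin{itemize}
\item[(C1)] Put each triple of $\cD$ into $\cT$. For each $D\in\cD$ of size
four, add new points $x_1,x_2,x_3$ and $p_e$ for $e\in D$. Put the triples
$\{x_1,e,p_e\}$ and $\{x_2,x_3,p_e\}$ into $\cT$ for all $e\in D$.
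\item[(C2)] For each $I\in\cI$ and each ordering $(e_1,e_2,e_3,e_4)$ of $I$,
add two rungs, and add two new points to each of them. For each of these four
points $z$, add new points $p_z,q_z$, and put the triples $\{e_1,e_2,p_z\}$,
$\{e_3,e_4,q_z\}$ and $\{p_z,q_z,z\}$ into $\cT$.
\item[(C3)] For each $T\in\cT$, add two rungs. For each of these rungs $\tau$,
add a new point $o_\tau$. For each $a\in T$, add a new point $a_\tau$ to
$\tau$, and add the line $\{o_\tau,a,a_\tau\}$, which we call a {\em spoke}.
\end{itemize}

The lines of $\cK$ are $m$, $m'$, the rungs and the spokes. Any two of them
share at most one point, and only $m$ contains two points of $G$. Hence $\cK$
is a configuration. Put $M=M(\cK)$. This matroid has $O(|E|+|\cD|+|\cI|)$
elements and can be constructed in polynomial time. A permutation of $E$ which
preserves $\cD$ and $\cI$ permutes the sets and orderings used in (C1)--(C3).
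It therefore extends to an automorphism of $\cK$, and then to an automorphism
of $M$. This proves Theorem~\ref{thm:encode}(c).

\subsection{Restrictions of adjoints}

Theorem~\ref{thm:encode}(a) is given by the following lemma.

\begin{lemma}\label{lem:sound}
If $A$ is an adjoint of $M$, then $A|E$ is admissible.
\end{lemma}
\begin{proof}
We work in $A|P$, which is simple and has rank at most four. By
Lemma~\ref{lem:restrict}, each line is the closure of any two of its points.

We first show that the union of any two rungs has rank four. Its closure
contains two points from each of $m$ and $m'$, and hence contains $m\cup m'$.
The set $G=m+g$ has rank three since $m$ is a flat of rank two. As $G$ is a
flat and $m'\not\subseteq G$, the set $m\cup m'$ has rank four.

Let $T\in\cT$, and let $\tau,\tau'$ be the rungs added for $T$ in (C3). The
spokes show that $T$ lies in both $\cl(\tau+o_\tau)$ and
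$\cl(\tau'+o_{\tau'})$. These flats have rank at most three and their union has
rank four. Submodularity now gives $r(T)\leq2$. Thus each triple in $\cT$ is a
circuit.

In particular, the triples in $\cD$ are dependent. If $D\in\cD$ has size four,
then the triples in (C1) give $D\subseteq\cl(\{x_1,x_2,x_3\})$, so $D$ is
dependent. If $I\in\cI$, then the triples in (C2) show that $\cl(I)$ contains
two points from each of two rungs. Hence $I$ has rank four and is independent.
\end{proof}

\subsection{Realisations}

We need two elementary facts about $\PG(3,\F)$.
\begin{itemize}
\item[(F1)] Two lines which meet a given pair of skew lines in four distinct
points are skew.
\item[(F2)] Given three pairwise skew lines, each point of each of them lies on
a unique common transversal of the three. These transversals are pairwise skew.
If a line $n$ meets one of the three lines $L$, and $n\neq L$, then $n$ meets
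at most two of the transversals.
\end{itemize}
For the last assertion, observe that a transversal which meets $n$ either
passes through $n\cap L$ or lies in the plane spanned by $n$ and $L$. There is
at most one transversal of each kind.

\begin{lemma}\label{lem:complete}
Let $N$ be an admissible matroid and let $\F$ be an infinite field. Then every
representation of $N$ in $\PG(3,\F)$ extends to a realisation of $\cK$.
\end{lemma}
\begin{proof}
We place the remaining points and lines of $\cK$ in $\PG(3,\F)$ in six stages,
and identify each object with its image once it has been placed. We will
maintain (R1)--(R3) for the placed points and lines. We will also ensure that
each $T\in\cT$ spans a line $\Lambda_T$ which is skew to both $m$ and $m'$.

\paragraph{Stage 1: the points in (C1).}
Let $D\in\cD$ have size four, and choose a plane $\Pi$ which contains $D$.
Choose a line $L$ in $\Pi$ which misses all placed points. Choose
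$x_1\in\Pi\setminus L$ to be distinct from the placed points and to lie on no
line through two points of $D$. Let $p_e$ be the intersection of $L$ with the
line through $x_1$ and $e$, and let $x_2,x_3$ be two further points of $L$. All
placed points are distinct, and the triples in (C1) are collinear.

\paragraph{Stage 2: the lines $m$ and $m'$.}
Choose $m$ and $m'$ to be skew to each other and to every line through two
placed points.

\paragraph{Stage 3: the rungs and points in (C2).}
Consider an ordering $(e_1,e_2,e_3,e_4)$ of some $I\in\cI$. Let $L_1$ be the
line through $e_1,e_2$ and $L_2$ be the line through $e_3,e_4$. Since $I$ is
independent, Stage 2 implies that $L_1,L_2,m,m'$ are pairwise skew.

To place a rung $\tau$, first choose a new foot on $m$. The lines joining this
foot to the points of $m'$ form a pencil in a plane which contains neither
$L_1$ nor $L_2$. We may therefore choose $\tau$ from this pencil so that it
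misses $L_1$, $L_2$ and all previously placed points. Its feet are new, so it
is skew to all earlier rungs by (F1).

Each $z\in\tau$ lies on a unique common transversal of $L_1,L_2,\tau$. Let
$p_z$ and $q_z$ be the points in which this transversal meets $L_1$ and $L_2$.
By (F2), the maps $z\mapsto p_z$ and $z\mapsto q_z$ are injective. Moreover,
neither $L_1$ nor $L_2$ is a placed line. Hence, for all but finitely many $z$,
the points $z,p_z,q_z$ are new and lie on no placed line, except that
$z\in\tau$. Since $m$ and $m'$ meet $\tau$, (F2) also shows that the
transversal misses $m$ and $m'$ for all but finitely many $z$. We use this
procedure to place the two points $z$ on each rung, one after the other.

At the end of this stage, every $T\in\cT$ spans a line $\Lambda_T$ which is
skew to $m$ and $m'$.

\paragraph{Stage 4: the rungs in (C3).}
Choose each rung $\tau$ belonging to $T\in\cT$ to be a common transversal of
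$\Lambda_T,m,m'$ which misses all previously placed points. This is possible by
(F2), and $\tau$ is skew to all earlier rungs by (F1). Let $\Pi_\tau$ be the
plane spanned by $\tau$ and $\Lambda_T$. We place all of these rungs before
placing any spokes.

\paragraph{Stage 5: the spokes.}
We treat the rungs of Stage 4 in turn. Let $\tau$ be the next rung and let $T$
be its triple. The only placed points on $\tau$ are its feet. By (R3), the only
other placed lines which meet $\tau$ are $m$ and $m'$. These do not lie in
$\Pi_\tau$, since they are skew to $\Lambda_T$. Hence $\tau$ is the only placed
line in $\Pi_\tau$.

Let $Y$ consist of the placed points in $\Pi_\tau$ and the points in which
$\Pi_\tau$ meets the placed lines other than $\tau$. Then $Y$ is finite and
$T\subseteq Y$. Choose $o_\tau\in\Pi_\tau\setminus\tau$ so that it lies on no
line joining a point of $T$ to another point of $Y$. For $a\in T$, place the
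spoke through $o_\tau$ and $a$, and let $a_\tau$ be its intersection with
$\tau$.

This spoke contains no point of $Y$ other than $a$. In particular, it can meet
an earlier line other than $\tau$ only in $a$, and then $a$ belongs to that
line by (R2). The three spokes are distinct and meet one another only in
$o_\tau$. The four new points are distinct and lie outside $Y$. Thus
(R1)--(R3) are maintained.

\paragraph{Stage 6: the point $g$.}
Choose a plane through $m$ which contains no placed point outside $m$, and let
$g$ be its intersection with $m'$. Then $g$ is a new point. It lies on no line
of $\cK$ other than $m'$, since the other lines meet $m'$ only in feet. The
chosen plane is $\langle G\rangle$, and it satisfies (R2).

\medskip
We have now obtained a realisation of $\cK$.
\end{proof}

Lemmas~\ref{lem:realise} and~\ref{lem:complete} give
Theorem~\ref{thm:encode}(b), and the proof of that theorem is complete.

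\section{Adjoints and Graph Colourings}\label{sec:colour}

We now apply Theorem~\ref{thm:encode} to conditions which force certain points
to choose between three planes through a line.

\begin{theorem}\label{thm:colour}
Given a non-empty simple graph $\Gamma$, we can construct in polynomial time a
paving matroid $M_\Gamma$ of rank four with $O(|V(\Gamma)|+|E(\Gamma)|)$
elements, such that each adjoint $A$ of $M_\Gamma$ determines a proper
$3$-colouring $c_A$ of $\Gamma$ and the following hold.\\
(a) For every proper $3$-colouring $c$ and every infinite field $\F$, there is
a representation of $M_\Gamma$ over $\F$ whose linear adjoint $A$ satisfies
$c_A=c$.\\
(b) If $A\preceq A'$ are adjoints of $M_\Gamma$, then $c_A=c_{A'}$.\\
(c) No adjoint of $M_\Gamma$ is invariant.
\end{theorem}
\begin{proof}
Let $E$ consist of elements $a,b,u_1,u_2,u_3$, together with
$w_v,s_{v,1},s_{v,2},s_{v,3}$ for each $v\in V(\Gamma)$. Let $\cD$ consist of
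the sets
\[
\{a,b,u_i,s_{v,i}\}\quad\text{and}\quad\{a,b,w_v,s_{v,i}\}
\qquad(v\in V(\Gamma),\ 1\leq i\leq3).
\]
Let $\cI$ consist of the sets $\{a,b,u_i,u_j\}$ for $i\neq j$, the sets
$\{a,b,w_v\}$ and $\{s_{v,1},s_{v,2},s_{v,3}\}$ for $v\in V(\Gamma)$, and the
sets $\{a,b,w_v,w_{v'}\}$ for $vv'\in E(\Gamma)$. Let $M_\Gamma$ be the matroid
given by Theorem~\ref{thm:encode}.

Let $A$ be an adjoint of $M_\Gamma$. We work in the admissible matroid $A|E$.
Put $L=\cl(\{a,b\})$ and $\Pi_i=\cl(L+u_i)$. Then $\Pi_1,\Pi_2,\Pi_3$ are
distinct flats of rank three, and $w_v\notin L$ for each vertex $v$. Since
$\{s_{v,1},s_{v,2},s_{v,3}\}$ is independent, we have $s_{v,i}\notin L$ for
some $i$. The two sets in $\cD$ which contain $s_{v,i}$ now give
\[
\Pi_i=\cl(L+s_{v,i})=\cl(L+w_v).
\]
Hence there is exactly one $i$ for which $\{a,b,u_i,w_v\}$ is dependent in $A$.
Let $c_A(v)$ be this value of $i$. The colouring $c_A$ is proper because
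$\{a,b,w_v,w_{v'}\}$ is independent whenever $vv'\in E(\Gamma)$.
\\[1mm]
(a) Choose a line $L$ in $\PG(3,\F)$ and three planes $\Pi_1,\Pi_2,\Pi_3$
through $L$. Place the elements of $E$ at distinct points, with $a,b\in L$ and
$u_i\in\Pi_i\setminus L$, with $w_v,s_{v,c(v)}\in\Pi_{c(v)}\setminus L$, and
with $s_{v,i}\in L$ for $i\neq c(v)$. This represents an admissible matroid in
which $\{a,b,u_{c(v)},w_v\}$ is dependent for all $v$. We may now apply
Theorem~\ref{thm:encode}(b).
\\[1mm]
(b) If $c_{A'}(v)=i$, then $\{a,b,u_i,w_v\}$ is dependent in $A'$. It is
therefore dependent in $A$, and $c_A(v)=i$.
\\[1mm]
(c) Consider the permutation of $E$ which maps $u_i$ to $u_{i+1}$ and $s_{v,i}$
to $s_{v,i+1}$, with $i$ read modulo three, and fixes all other elements. It
preserves $\cD$ and $\cI$, so it is induced by an automorphism of $M_\Gamma$ by
Theorem~\ref{thm:encode}(c). For each $v$, it permutes the three sets
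$\{a,b,u_i,w_v\}$ cyclically. Exactly one of these sets is dependent in any
given adjoint, so no adjoint is invariant.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $M_0=M_\Gamma$, where $\Gamma$ has a single vertex. By
Theorem~\ref{thm:colour}(a), $M_0$ is representable over every infinite field.
By Theorem~\ref{thm:colour}(c) and Lemma~\ref{lem:pre}, each invariant
pre-adjoint of $M_0$ has rank at most three.

Put $t=\lfloor r/4\rfloor$, and let $M$ be the direct sum of $t$ copies of
$M_0$ and $r-4t$ coloops. Each hyperplane of $M$ is obtained by replacing one
summand by one of its hyperplanes. Thus $\cH(M)$ is the disjoint union of $t$
copies of $\cH(M_0)$ and $r-4t$ singletons. An invariant pre-adjoint of $M$
restricts to an invariant pre-adjoint of $M_0$ on each of these copies. Its
rank is therefore at most $3t+(r-4t)=r-t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:many}]
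(a) Let $\Gamma$ have $n$ vertices and no edges. By
Theorem~\ref{thm:colour}(a), each of its $3^n$ colourings is determined by some
adjoint of $M_\Gamma$. This adjoint lies below a maximal adjoint, which
determines the same colouring by Theorem~\ref{thm:colour}(b).
\\[1mm]
(b) A matroid of rank four with $n$ elements has $O(n^3)$ flats. Hence the list
of bases of an adjoint is a certificate of polynomial size which can be checked
in polynomial time. By Theorem~\ref{thm:colour}, $M_\Gamma$ has an adjoint if
and only if $\Gamma$ is $3$-colourable, and the latter property is
NP-complete~\cite{GJS}.
\end{proof}

The last proof shows that the problem remains NP-hard when the input is a
paving matroid which is known either to be representable over every infinite
field or to have no adjoint.

Theorem~\ref{thm:main} has no analogue for binary matroids. The binary
representation of such a matroid is unique, so the corresponding linear adjoint
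is invariant. Theorem~\ref{thm:K24} shows that $\delta M^*$ need not be an
adjoint even when $M$ is graphic. We do not know whether every graphic matroid,
or every binary matroid, nevertheless has a unique maximal adjoint.

\end{document}
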